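\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\renewcommand{\theta}{\vartheta}

\begin{document}
\title{A short proof of Dusart's estimates for $\theta(x)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dusart's bounds $|\theta(x)-x|<\eta_k x/\ln^k x$, $0\leqs k\leqs4$, with his constants. All $x\geqs10^{15}$ are covered by one closed formula, whose derivation from standard facts about the zeros of $\zeta$ can be checked by hand. Smaller $x$ are settled by published computations of $\theta$.
\end{abstract}

\maketitle

\section{Introduction}

Numerical work with primes often begins with an explicit estimate for one of the \textsc{Chebyshev} functions
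$$\theta(x)=\sum_{p\leqs x}\ln p,\qquad \psi(x)=\sum_{p^\alpha\leqs x}\ln p.$$
The standard method goes back to \textsc{Rosser}~\cite{Ro}. One averages the explicit formula several times, treats the low zeros of $\zeta$ by a numerical verification of the \textsc{Riemann} hypothesis, and treats the others by a zero-free region. \textsc{Rosser} \& \textsc{Schoenfeld}~\cite{RS} refined the last step by means of incomplete Bessel functions.

Among the most quoted results of this kind are those of \textsc{Dusart}~\cite[Proposition~5.1 and Theorem~5.2]{D10}, for instance
\begin{align*}
\theta(x)-x&<\frac{x}{36\,260}&&\text{for }x>0,\\
|\theta(x)-x|&<0.2\,\frac{x}{\ln^2x}&&\text{for }x\geqs3\,594\,641,\\
|\theta(x)-x|&<1300\,\frac{x}{\ln^4x}&&\text{for }x\geqs2.
\end{align*}
His estimates for $\pi(x)$, for the $n$th prime, and for sums and products over primes are applications of that theorem. His proof cuts $[e^{20},e^{5000}]$ into 72 intervals, uses a machine-computed bound for $\psi$ on each, and appeals to a separate theorem~\cite{D16} beyond $e^{5000}$.

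Later authors have obtained better constants with additional tools. These include the optimized weights of \textsc{Faber} \& \textsc{Kadiri}~\cite{FK} and of \textsc{B\"uthe}~\cite{B16}, and explicit zero-density estimates~\cite{FK,FKS,FJ}. The bounds for $\theta$ in \cite{D18,Ax,BKLNW} are again assembled interval by interval. Using extremal band-limited functions, \textsc{Chirre} \& \textsc{Helfgott}~\cite{CH} proved the closed formula $|\psi(x)-x|\leqs\pi x/(3\cdot10^{12})+113.67\sqrt x$, but its relative error does not tend to $0$. A zero-free half-plane has recently been announced (see \cite{FJ} for its consequences); nothing of that depth is used here.

Our purpose is to shorten the proof. We show that, for $k=0,1,2,3,4$ and with the convention $0^0=1$,
\begin{equation}\label{main}
|\psi(x)-x|<3\cdot10^{-10}\left(\frac{360k}{\ln x}\right)^k x+150\sqrt x\qquad\text{for }x\geqs e^{25}.
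\end{equation}
This gives all of \textsc{Dusart}'s bounds for $x\geqs10^{15}$. The argument involves no subdivision of the range, no special function and no density estimate.

The repeated average is \textsc{Rosser}'s, taken in the variable $\ln x$ as in \cite{B16}. The step we have not seen elsewhere is to make its width proportional to $\ln^{-k}x$ and to extract the required power of $\ln x$ from each zero \emph{before} summing (Lemma~\ref{onezero}). What remains is $\sum_{|\gamma|>H}|\gamma|^{-5}$, which does not depend on $x$.

Thresholds such as $3\,594\,641$ come from evaluating $\theta$ at individual primes. We do not simplify that finite computation, and we have not rerun it. Section~\ref{data} states exactly which numerical facts about $\theta$ we quote. No analytic estimate from \cite{D10} is used.

\section{Numerical data on $\theta$}\label{data}

We quote two finite computations. Neither enters the proof of \eqref{main}.

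\begin{itemize}
\item[(C1)] We have $\theta(x)<x$ for $0<x\leqs10^{15}$, and $x-\theta(x)<2\sqrt x$ for $3000\leqs x\leqs10^{15}$.
\item[(C2)] For each row of Table~\ref{tab}, if $p<p'$ are consecutive primes and $[p,p')$ meets $[x_k,y]$, then $p'-\theta(p)\leqs\eta_k\,p'/\ln^kp'$.
\end{itemize}

Statement (C1) is part of \textsc{B\"uthe}'s computation \cite[Theorem~2]{B18}, which extends to $10^{19}$. We use it as \textsc{Axler}~\cite{Ax} does, to confine the direct check to short intervals.

Statement (C2) is that direct check. It stops at the first prime after $1.2\cdot10^{10}$, well inside the range $x\leqs8\cdot10^{11}$ over which \textsc{Dusart} computed $\theta$. Its outcome is recorded by the thresholds $x_k$ of \cite{D10}; see also \cite[Theorem~4.2]{D18}.

\section{Auxiliary bounds}

\subsection{Prime powers}
Only primes $p\leqs\sqrt x$ contribute to $\psi(x)-\theta(x)$, and each contributes at most $\ln x$. Hence
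\begin{equation}\label{powers}
0\leqs\psi(x)-\theta(x)\leqs\sqrt x\,\ln x\qquad\text{for }x\geqs1.
\end{equation}

\subsection{Known facts about the zeros}
Let $\rho=\beta+i\gamma$ run over the nontrivial zeros of $\zeta$, with multiplicity, and let $N(t)$ count those with $0<\gamma\leqs t$. They are symmetric about the real axis and satisfy $0<\beta<1$, $|\gamma|>14$. Put
$$H=3\cdot10^{12},\qquad R=5.6,\qquad F(t)=\frac t{2\pi}\ln\frac t{2\pi e},$$
so that $28.72<\ln H<28.73$. We need four facts.

\begin{itemize}
\item[(Z1)] If $|\gamma|\leqs H$, then $\beta=1/2$ (\textsc{Platt} \& \textsc{Trudgian}~\cite{PT}).
\item[(Z2)] Every zero satisfies $\beta\leqs1-1/(R\ln|\gamma|)$ (\textsc{Mossinghoff} \& \textsc{Trudgian}~\cite{MT}, who have $5.573412$ in place of $R$).
\item[(Z3)] $|N(t)-F(t)|\leqs2\ln t$ for $t\geqs14$. This follows from the bound $0.137\ln t+0.443\ln\ln t+2.463$, valid for $t\geqs2$, of \textsc{Rosser}~\cite[Theorem~19]{Ro}.
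\item[(Z4)] If $t\geqs2$ is not a prime power, then
$$\psi(t)=t-\lim_{T\to\infty}\sum_{|\gamma|<T}\frac{t^\rho}\rho-\ln2\pi-\frac12\ln(1-t^{-2}),$$
and the partial sums are uniformly bounded on compact subintervals of $[2,\infty)$ (\textsc{von Mangoldt}; see \cite[Chapter~17]{Da}).
\end{itemize}

\subsection{Two lemmas on the zeros}

\begin{lemma}\label{sums}
We have
$$\sum_{|\gamma|\leqs H}\frac1{|\gamma|}<141,\qquad\sum_{|\gamma|>H}\frac1{|\gamma|^5}<\frac{2.2}{H^4}.$$
\end{lemma}

\begin{proof}
For $t\geqs14$ we have $2\ln t<\frac t{2\pi}\ln(2\pi e)$, so (Z3) gives $N(t)\leqs\frac t{2\pi}\ln t$. The first sum therefore equals
$$\frac{2N(H)}H+2\int_{14}^H\frac{N(t)}{t^2}\,dt\leqs\frac1\pi\left(\ln H+\frac{\ln^2H}2\right)<141.$$
For $t\geqs H$, (Z3) gives $N(t)-N(H)\leqs F(t)-F(H)+4\ln t$. Since $F'(t)=\frac1{2\pi}\ln\frac t{2\pi}$, the second sum equals
\[
10\int_H^\infty\frac{N(t)-N(H)}{t^6}\,dt\leqs\frac{\ln(H/2\pi)+1/4}{4\pi H^4}+\frac{8(\ln H+1/5)}{H^5}<\frac{2.2}{H^4}.\qedhere
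\]
\end{proof}

\begin{lemma}\label{onezero}
Let $x>1$, $k\in\{0,1,2,3,4\}$ and $w=(360k/\ln x)^k$. Every zero with $|\gamma|>H$ satisfies
$$x^{\beta-1}\leqs w^6\,\frac{|\gamma|}H.$$
\end{lemma}

\begin{proof}
Put $u=\ln x/(R\ln|\gamma|)$, so that $x^{\beta-1}\leqs e^{-u}<1$ by (Z2). This settles the case $k=0$. For $k\geqs1$, the function $u^{6k}e^{-u}$ is largest at $u=6k$. As $6R\ln H/e<360$, we get
$$e^{-u}\leqs\left(\frac{6kR\ln|\gamma|}{e\ln x}\right)^{6k}\leqs w^6\left(\frac{\ln|\gamma|}{\ln H}\right)^{6k}\leqs w^6\,\frac{|\gamma|}H.$$
The last step holds because $(\ln t)^{6k}/t$ decreases for $t\geqs e^{24}$, and $H>e^{24}$.
\end{proof}

\section{On the distance from $\psi(x)$ to $x$}

\begin{prop}\label{psi}
Inequality \eqref{main} holds for $x\geqs e^{25}$ and $k\in\{0,1,2,3,4\}$.
\end{prop}

\begin{proof}
With $w$ as in Lemma~\ref{onezero}, take
$$h=5\cdot10^{-11}\,w.$$
We must show that $|\psi(x)-x|<6hx+150\sqrt x$. From $w\leqs(1440/25)^4$ we have $h<6\cdot10^{-4}$, and so $e^{10h}<1.01$.

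Let $U=u_1+\dots+u_5$, and write $\langle\,\cdot\,\rangle$ for the mean over $(u_1,\dots,u_5)\in[0,2h]^5$. Thus $0\leqs U\leqs10h$ and $\langle U\rangle=5h$. Since $\psi$ is nondecreasing,
\begin{equation}\label{sandwich}
\langle\psi(xe^{-U})\rangle\leqs\psi(x)\leqs\langle\psi(xe^{U})\rangle.
\end{equation}
Set
$$K(s)=\langle e^{sU}\rangle=\left(\frac{e^{2hs}-1}{2hs}\right)^5.$$
The first expression, together with $|e^{\pm U}-1|\leqs Ue^{10h}$, gives the first two of the following bounds, and the second expression gives the third:
\begin{equation}\label{K}
|K(\pm1)-1|\leqs5he^{10h},\qquad|K(\pm\rho)|\leqs e^{10h},\qquad|K(\pm\rho)|\leqs\frac{e^{10h}}{|h\gamma|^5}.
\end{equation}

By bounded convergence we may average (Z4) term by term:
$$\langle\psi(xe^{\pm U})\rangle=xK(\pm1)-\sum_\rho\frac{x^\rho}\rho K(\pm\rho)+r_\pm,\qquad|r_\pm|<2.$$
Combining this with \eqref{sandwich}, \eqref{K} and (Z1), we obtain
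\begin{equation}\label{three}
|\psi(x)-x|<2+1.01\Bigg(5hx+\sqrt x\sum_{|\gamma|\leqs H}\frac1{|\gamma|}+\frac x{h^5}\sum_{|\gamma|>H}\frac{x^{\beta-1}}{\gamma^6}\Bigg).
\end{equation}
By Lemmas \ref{onezero} and \ref{sums}, the last term in the parentheses is at most
\begin{equation}\label{tail}
\frac{xw^6}{h^5H}\sum_{|\gamma|>H}\frac1{|\gamma|^5}<\frac{2.2}{(5\cdot10^{-11})^6H^5}\,hx=\frac{2.2}{3.796875}\,hx<0.6\,hx.
\end{equation}
Therefore
\[
|\psi(x)-x|<2+1.01\left(5.6\,hx+141\sqrt x\right)<6hx+150\sqrt x.\qedhere
\]
\end{proof}

\begin{remark}
The brevity of the proof is not due to recent progress on the zeros. It also works with $H=2.4\cdot10^{12}$ (\textsc{Gourdon}~\cite{Go}) and $R=5.71$ (\textsc{Kadiri}~\cite{Ka}), which were available for \cite{D10}.

Indeed, both lemmas hold for these values with the same proofs. By the symmetry $\rho\mapsto1-\bar\rho$, the zeros with $\beta>1/2$ account for at most half of $\sum_{|\gamma|>H}|\gamma|^{-5}$. The other zeros in this sum satisfy $x^{\beta-1}\leqs x^{-1/2}<10^{-5}e^{-u}$, with $u$ as in Lemma~\ref{onezero}. So $2.2$ may be replaced by $1.11$ in the bound that \eqref{tail} gives for the last term of \eqref{three}. Now $(5\cdot10^{-11})^6H^5>1.24$, so this term is below $0.9\,hx$, and $1.01\cdot5.9<6$.
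\end{remark}

\section{On the distance from $\theta(x)$ to $x$}

Proposition~\ref{psi} and \eqref{powers} give, for $x\geqs e^{25}$ and $0\leqs k\leqs4$,
\begin{equation}\label{theta}
|\theta(x)-x|\,\frac{\ln^kx}x<3\cdot10^{-10}(360k)^k+\frac{(150+\ln x)\ln^kx}{\sqrt x}.
\end{equation}
The last term decreases in this range. Since $\ln10^{15}<35$, it is below $6\cdot10^{-6}\cdot35^k$ at $x=10^{15}$. Adding the two terms, we find
\begin{equation}\label{large}
|\theta(x)-x|<c_k\frac x{\ln^kx}\qquad\text{for }x\geqs10^{15},
\end{equation}
where
$$\begin{array}{|c|c|c|c|c|c|}
\hline
k&0&1&2&3&4\\
\hline
c_k&0.000007&0.00022&0.0076&0.64&1299\\
\hline
\end{array}$$

\begin{prop}[{\cite[Proposition~5.1]{D10}}]\label{upper}
For every $x>0$ we have $\theta(x)-x<x/36\,260$.
\end{prop}

\begin{proof}
Up to $10^{15}$ the left side is negative by (C1). Beyond that point, apply \eqref{large} with $k=0$ and note that $c_0<1/36\,260$.
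\end{proof}

\begin{theorem}[{\cite[Theorem~5.2]{D10}}]\label{thm}
For each column below,
$$|\theta(x)-x|<\eta_k\frac x{\ln^kx}\qquad\text{whenever }x\geqs x_k.$$
{\small
$$\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
k&0&1&1&2&2&2&2\\
\hline
\eta_k&1&1.2323&0.001&3.965&0.2&0.05&0.01\\
\hline
x_k&2&2&908\,994\,923&2&3\,594\,641&122\,568\,683&7\,713\,133\,853\\
\hline
\end{array}$$
$$\begin{array}{|c|c|c|c|c|c|}
\hline
k&3&3&3&3&4\\
\hline
\eta_k&20.83&10&1&0.78&1300\\
\hline
x_k&2&32\,321&89\,967\,803&158\,822\,621&2\\
\hline
\end{array}$$}
\end{theorem}

In \cite{D10} the first column has $x_0=1$. On $[1,2)$ we have $\theta(x)=0$, so the two sides are equal there and the bound holds only with $\leqs$.

\begin{proof}
For $k=0$ the claim is $0<\theta(x)<2x$, which follows from Proposition~\ref{upper}. Fix any other column, and let $y$ be the number attached to it in Table~\ref{tab}.

If $x\geqs10^{15}$, use \eqref{large} and $c_k<\eta_k$.

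If $y\leqs x\leqs10^{15}$, use (C1). Since $y\geqs3000>e^8$, the function $\ln^kx/\sqrt x$ decreases for $x\geqs y$, and Table~\ref{tab} gives
$$0<(x-\theta(x))\frac{\ln^kx}x<\frac{2\ln^ky}{\sqrt y}<\eta_k.$$

If $x_k\leqs x<y$, let $p\leqs x<p'$ be the neighbouring primes. By (C1), the function $(1-\theta(p)/t)\ln^kt$ is positive and strictly increasing for $t\geqs p$. Hence, by (C2),
\[
0<(x-\theta(x))\frac{\ln^kx}x<(p'-\theta(p))\frac{\ln^kp'}{p'}\leqs\eta_k.\qedhere
\]
\end{proof}

\begin{remark}
The check (C2) serves only to lower the threshold from $y$ to $x_k$, and $y\leqs\max(3000,3x_k)$ in every row.

For $\eta_2=0.2$, the direct computation of \cite{D10} can take the place of (C1), because the right side of \eqref{theta} is below $0.15$ for $k=2$ and $x\geqs8\cdot10^{11}$. For $\eta_2=0.01$, the tables printed in \cite{D10} leave out the range $8\cdot10^{11}<x<e^{30}$, so some input such as (C1) is needed in that proof as well.
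\end{remark}

\begin{table}[ht]
\caption{The points $y$ from which (C1) suffices}\label{tab}
$$\begin{array}{||c|r|r||r|r||}
\hline
k&\eta_k&x_k&y&\text{upper bound for }2\ln^ky/\sqrt y\\
\hline
1&1.2323&2&3000&0.30\\
1&0.001&908\,994\,923&2\cdot10^9&0.00096\\
2&3.965&2&3000&2.35\\
2&0.2&3\,594\,641&6\cdot10^6&0.199\\
2&0.05&122\,568\,683&3\cdot10^8&0.045\\
2&0.01&7\,713\,133\,853&1.2\cdot10^{10}&0.0099\\
3&20.83&2&3000&18.8\\
3&10&32\,321&9\cdot10^4&9.9\\
3&1&89\,967\,803&2\cdot10^8&0.99\\
3&0.78&158\,822\,621&4\cdot10^8&0.778\\
4&1300&2&3000&151\\
\hline
\end{array}$$
\end{table}

\end{document}
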